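\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Isometry types of quotients of a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riemannian submersions, and more generally the manifold submetries, defined on a fixed closed Riemannian manifold $X$. We prove that if their mean curvature is basic, then the base cannot be deformed: only countably many isometry types of bases occur, and only finitely many of given dimension with volume bounded below. The hypothesis is automatic when $X$ is a round sphere, a compact symmetric space or a compact Lie group with a bi-invariant metric. The result follows from an extension to submetries of the Montgomery--Zippin theorem on neighboring subgroups. Under the same hypothesis we answer a question of Kapovitch--Lytchak on the size of the space of submetries with a given base.
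\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a closed connected Riemannian manifold. A map $\sigma:X\to Y$ to a metric space is a \emph{submetry} if it sends each closed ball onto the closed ball of the same radius about the image of its center. The fibers of $\sigma$ are then equidistant, and the \emph{base} $Y$ is the set of fibers with the distance between them. If the fibers are smooth submanifolds, possibly disconnected and of varying dimension, $\sigma$ is a \emph{manifold submetry}. Riemannian submersions, orbit maps of compact groups of isometries, and leaf maps of singular Riemannian foliations with closed leaves are all of this kind.

A manifold submetry has \emph{basic mean curvature} if the mean curvature vectors along each regular fiber project to a single vector in $Y$. Orbit maps have this property, and so do submersions with minimal fibers. Lin--Mendes--Radeschi \cite[Theorem B]{LMR25} proved that every manifold submetry from a compact normal homogeneous space has it.

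In answer to a question of Farb, van Limbeek \cite{vL16} showed that a closed oriented Riemannian $n$-manifold with $n\neq 3,4,8$ is determined by the isometry type of its oriented orthonormal frame bundle, once the volume of the fibers is fixed. One can ask how much of this survives when the frame bundle is replaced by an arbitrary total space.

\begin{ques}\label{q:main}
To what extent does $X$ determine the base of a manifold submetry $X\to Y$? In particular, can the isometry type of $Y$ vary continuously while $X$ stays fixed?
\end{ques}

For orbit maps the answer is classical. Montgomery--Zippin \cite{MZ42} proved that a closed subgroup of a compact Lie group that lies near a closed subgroup $G$ is conjugate into $G$, and so orbit spaces do not deform. But many submetries come from no group, even on round spheres \cite{Rad14}. The finiteness theorems of Wu \cite{Wu96} and Tapp \cite{Tap02} for Riemannian submersions count isomorphism types of fiber bundles, and do not restrict the metric on the base. As far as we know, Question \ref{q:main} was open even for singular Riemannian foliations of round spheres. Kapovitch--Lytchak \cite[Question 1.16]{KL22} ask the companion question: for fixed $X$ and $Y$, how large can the set of manifold submetries $X\to Y$ be, modulo isometries of $X$?

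Two examples indicate what one can hope for.

\begin{ex}\label{ex:hopf}
For $m\geq1$ let the circle act on $S^3$ by $(z,w)\mapsto(e^{it}z,e^{imt}w)$. The orbit space has area $2\pi/(m+1)$, so infinitely many isometry types of bases occur. As $m\to\infty$ they collapse to the interval $S^3/T^2$.
\end{ex}

\begin{ex}\label{ex:moduli}
Choose a 1-form $\alpha$ on the unit sphere $S^2$ such that no nontrivial isometry preserves the function $|d\alpha|$. Give $X=S^2\times\bbR/\pi\bbZ$ the metric $g_{S^2}+(d\theta+\alpha)^2$, and let $\pi_1:X\to S^2$ be the projection. An eigenfunction that is not constant on the circles has eigenvalue at least 4, so the first nontrivial eigenspace of $X$ is pulled back from $S^2$. Hence each isometry of $X$ covers an isometry of $S^2$. The latter preserves $|d\alpha|$ and is therefore trivial.

The maps $\dist(p,\cdot)\circ\pi_1:X\to[0,\pi]$ are manifold submetries with basic mean curvature. As $p$ ranges over $S^2/\pm1$ they form a 2-parameter family, and no two of them are related by an isometry of $X$.
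\end{ex}

So finiteness requires a bound on the volume, and the submetry itself may well deform. Our main theorem says that the base does not.

\begin{mainthm}\label{thm:A}
Let $X$ be a closed connected Riemannian manifold, and fix $k\geq0$ and $v>0$. Among the manifold submetries $X\to Y$ with basic mean curvature, $\dim Y=k$ and $\vol_k(Y)\geq v$, only finitely many isometry types of $Y$ occur. In particular, the manifold submetries of $X$ with basic mean curvature have only countably many bases up to isometry.
\end{mainthm}

\begin{cor}\label{cor:homog}
If $X$ is a compact normal homogeneous space, both conclusions hold for all manifold submetries of $X$. This covers all singular Riemannian foliations of round spheres with closed leaves, and all Riemannian submersions from compact connected Lie groups with bi-invariant metrics.
\end{cor}

\begin{cor}\label{cor:bundles}
Fix $\nu>0$. Up to isometry, only finitely many manifolds $M$ are the base of a Riemannian submersion $X\to M$ with minimal fibers of volume at most $\nu$. In particular, in every dimension, the unit tangent bundle with its Sasaki metric determines a closed manifold up to finitely many possibilities. So does each Grassmann, Stiefel or twistor bundle with a fixed fiber metric.
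\end{cor}

We use the mean curvature hypothesis only through one consequence. Call a submetry \emph{Laplacian} if the spectral projections of the Laplace operator of $X$ preserve the continuous functions that are constant on its fibers. Manifold submetries with basic mean curvature are Laplacian (Proposition \ref{prop:basic}). We say that submetries converge if their fibers converge uniformly in the Hausdorff distance. Theorem \ref{thm:A} follows from the next result, which is the analog of the Montgomery--Zippin theorem and also applies to collapsing sequences.

\begin{mainthm}\label{thm:B}
Let $\sigma_i:X\to Y_i$ be Laplacian submetries that converge to $\sigma:X\to Y$. For all large $i$ there is a submetry $\rho_i:Y_i\to Y$, and the diameters of the fibers of $\rho_i$ tend to zero uniformly. If $i$ is large and $\dim Y_i=\dim Y$, then $\rho_i$ is an isometry.
\end{mainthm}

The same proof answers the question of Kapovitch--Lytchak for this class of submetries.

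\begin{mainthm}\label{thm:C}
Fix $X$ and $Y$. The space of Laplacian submetries of $X$ with base isometric to $Y$ is homeomorphic to a finite simplicial complex, and so is its quotient by $\Isom(X)$.
\end{mainthm}

By Example \ref{ex:moduli} the quotient can have positive dimension. Theorem \ref{thm:C} is false for general manifold submetries (Example \ref{ex:cantor}). Whether Theorem \ref{thm:A} remains true without the hypothesis on the mean curvature is left open.

\subsection*{Outline of proof}
The strategy resembles that of \cite{vL16}. There the fibers are located inside a finite-dimensional object that depends on $X$ alone, the Lie algebra of Killing fields. Each frame bundle structure gives a copy of $\mathfrak{o}(n)$ in it, and the problem becomes one of comparing the possible copies. Equal or conjugate copies have isometric quotients.

A general submetry provides no Killing fields. However, Killing fields are just the vector fields that commute with the Laplacian, and for a Laplacian submetry the averaging over the fibers still commutes with it. We therefore locate the fibers inside a finite sum of eigenspaces of $X$. We prove that they are determined by the eigenfunctions below some level that are constant on them. This description of submetries by algebras of eigenfunctions is due to Lytchak--Radeschi \cite{LR18} and Mendes--Radeschi \cite{MR20} for spheres, and to Lin--Mendes--Radeschi \cite{LMR25} for homogeneous spaces.

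We then compare the possible copies. Although $X$ is only smooth, the nearby ones lie on a real algebraic set, so they can be joined by analytic arcs. Along an arc we move each eigenfunction orthogonally to the algebra it belongs to. This preserves the integral of every product of eigenfunctions. Hence nearby copies are conjugate by a multiplicative operator that commutes with the Laplacian. Such an operator need not come from an isometry of $X$, but it does come from an isometry of the bases.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} translates between submetries and algebras of functions. In Section \ref{sec:fibers} we show that finitely many eigenfunctions determine the fibers. Section \ref{sec:deform} contains the deformation argument. We prove Theorem \ref{thm:B} in Section \ref{sec:seq}, and Theorems \ref{thm:A} and \ref{thm:C} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

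Throughout, $X$ is a closed connected smooth Riemannian manifold and all functions are real-valued.

\subsection{Submetries.}
We identify submetries that have the same fibers, and record $\sigma:X\to Y$ by the pseudometric
\[
d_\sigma(p,q):=d_Y(\sigma(p),\sigma(q)).
\]
This is the distance from $p$ to the fiber through $q$, and also the Hausdorff distance between the fibers through $p$ and $q$. Conversely, a partition of $X$ into compact sets $F$ defines a submetry if each function $\dist(\cdot,F)$ is constant on each set of the partition. Submetries are open maps.

Convergence $\sigma_i\to\sigma$ is equivalent to uniform convergence $d_{\sigma_i}\to d_\sigma$. It implies that the bases converge in the Gromov--Hausdorff sense. We need the following facts about bases; see also \cite[Proposition 3.1]{KL22}.

\begin{thm}[Burago--Gromov--Perelman \cite{BGP92}]\label{thm:bgp}
The base $Y$ of a submetry of $X$ is an Alexandrov space, with a lower curvature bound that depends only on $X$. Every nonempty open subset of $Y$ has topological dimension $\dim Y$. If bases $Y_i$ of dimension $k$ converge to $Y$ and $\vol_k(Y_i)\geq v>0$, then $\dim Y=k$.
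\end{thm}

\subsection{Laplacian submetries.}
Let $\Delta\geq0$ be the Laplacian of $X$, with distinct eigenvalues $0=\lambda_0<\lambda_1<\cdots$. Write $E_j$ for the eigenspaces and $\Pi_j$ for the $L^2$-orthogonal projections onto them, and set $E_{\leq N}:=E_0\oplus\dots\oplus E_N$. For smooth $f$ the series $\sum_j\Pi_jf$ converges to $f$ in $C^\infty$.

A function is \emph{$\sigma$-basic} if it is constant on the fibers of $\sigma$. Let $C(\sigma)$ be the algebra of continuous basic functions. Thus $\sigma$ is Laplacian when $\Pi_jC(\sigma)\subseteq C(\sigma)$ for all $j$. The next proposition is known \cite{LR18,MR20,LMR25}, and we recall the argument.

\begin{prop}\label{prop:basic}
A manifold submetry with basic mean curvature is Laplacian.
\end{prop}

\begin{proof}
The regular part $Y_0$ of $Y$ is open, dense and convex, and $\sigma$ restricts to a smooth Riemannian submersion $X_0:=\sigma^{-1}(Y_0)\to Y_0$ \cite{KL22,LW24}. By \cite{Pet98}, $Y_0$ contains the interior of every shortest path that starts in it. So $X\setminus X_0$ lies in the cut locus of a regular fiber and has measure zero.

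Let $[f]$ be the function on $X_0$ obtained by averaging $f$ over the fibers. The operator $f\mapsto[f]$ is self-adjoint on $L^2(X)$. Since the mean curvature is basic, horizontal transport multiplies the volume form of a fiber by a constant. Hence for smooth $f$, the derivative of $[f]$ along $\xi\in TY_0$ is the average of the derivative of $f$ along the horizontal lift of $\xi$. It follows that $[f]$ extends to a Lipschitz basic function on $X$, and that for smooth $f$ and $g$,
\[
\int_X\langle\nabla f,\nabla[g]\rangle=\int_X\langle\nabla[f],\nabla[g]\rangle .
\]
The right-hand side is symmetric in $f$ and $g$. Taking $f\in E_j$ and $g\in E_l$ gives $(\lambda_j-\lambda_l)\int[f]\,g=0$, so averaging commutes with each $\Pi_j$. For $b\in C(\sigma)$ we conclude that $\Pi_jb=[\Pi_jb]$ is basic.
\end{proof}

\subsection{Laplacian algebras.}
Adapting the terminology of \cite{MR20}, we call a closed unital subalgebra $A\subseteq C(X)$ \emph{Laplacian} if $\Pi_jA\subseteq A$ for all $j$. We write
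\[
A_j:=A\cap E_j,\qquad A_{\leq N}:=A\cap E_{\leq N},\qquad A^{\fin}:=\bigoplus\nolimits_jA_j .
\]
For $f\in A$ and $t>0$, the series $e^{-t\Delta}f=\sum_j e^{-t\lambda_j}\Pi_jf$ converges uniformly, and $e^{-t\Delta}f\to f$ uniformly as $t\to0$. So $A$ is invariant under the heat semigroup and $A^{\fin}$ is dense in $A$. If $f,g\in A$ are smooth, then $\Delta f\in A$, and therefore
\begin{equation}\label{eq:gamma}
2\langle\nabla f,\nabla g\rangle=f\Delta g+g\Delta f-\Delta(fg)\in A .
\end{equation}

An \emph{isomorphism} of Laplacian algebras is an isomorphism $A\to A'$ of unital algebras that maps $A_j$ onto $A'_j$ for each $j$. It is automatically an isometry for the supremum norm, and so it commutes with the $\Pi_j$ and with the heat semigroup.

\begin{lem}\label{lem:metric}
Every Laplacian algebra is $C(\sigma)$ for a unique submetry $\sigma$. Isomorphic Laplacian algebras have isometric bases.
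\end{lem}

\begin{proof}
Let $Y$ be the compact metrizable space obtained by identifying the points of $X$ that $A$ does not separate. By the Stone--Weierstrass theorem, $A=C(Y)$.

Varadhan's formula states that the heat kernel satisfies $-4t\log h_t(p,q)\to d(p,q)^2$ as $t\to0$, uniformly on $X\times X$ \cite[Theorem 5.2.1]{Hsu02}. So for a continuous $f\geq0$ that is not identically zero,
\[
\lim_{t\to0}\,-4t\log(e^{-t\Delta}f)(p)=\dist(p,\{f>0\})^2 .
\]
Let $F\subseteq X$ be the class of $y\in Y$. Choose $f_m\geq0$ in $A=C(Y)$ such that the sets $\{f_m>0\}$ form a decreasing basis of neighborhoods of $y$. Then
\begin{equation}\label{eq:dist}
\dist(p,F)^2=\lim_{m\to\infty}\ \lim_{t\to0}\,-4t\log(e^{-t\Delta}f_m)(p).
\end{equation}
The right-hand side depends only on the class of $p$, so $X\to Y$ is a submetry.

An isomorphism $C(Y)\to C(Y')$ is induced by a homeomorphism $Y'\to Y$. If it commutes with the heat semigroup, then this homeomorphism is an isometry by Equation \ref{eq:dist}.
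\end{proof}

\subsection{Limits.}
Limits of submetries can be read off from the eigenspaces.

\begin{lem}\label{lem:limit}
Every sequence of submetries of $X$ has a convergent subsequence. If $\sigma_i\to\sigma$ and the $\sigma_i$ are Laplacian, then $\sigma$ is Laplacian, and for each $j$ we have $C(\sigma_i)_j\to C(\sigma)_j$ as subspaces of $E_j$. In particular these subspaces have the same dimension for all $i$ beyond a bound that depends on $j$.
\end{lem}

\begin{proof}
Since $d_{\sigma_i}\leq d_X$, a subsequence converges uniformly to a pseudometric $\delta\leq d_X$. Given $p$ and $q$, pick $q_i$ in the $\sigma_i$-fiber of $q$ with $d(p,q_i)=d_{\sigma_i}(p,q)$. A limit point $q'$ of the $q_i$ satisfies $\delta(q,q')=0$ and $d(p,q')=\delta(p,q)$. Hence $\delta$ comes from a submetry.

Now let $\sigma_i\to\sigma$. Since the fibers converge, a uniform limit of $\sigma_i$-basic functions is $\sigma$-basic, also along subsequences. Conversely, let $f\in C(\sigma)$, and let $f_i(p)$ be the maximum of $f$ on the $\sigma_i$-fiber of $p$. Then $f_i\in C(\sigma_i)$ and $f_i\to f$ uniformly. So $\Pi_jf=\lim\Pi_jf_i$ is $\sigma$-basic, and $\sigma$ is Laplacian. We have also shown that every element of $C(\sigma)_j$ is a limit of elements of $C(\sigma_i)_j$, and that all limit points of such elements lie in $C(\sigma)_j$. This proves the last assertion.
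\end{proof}

\section{Spectral characterization of the fibers}\label{sec:fibers}

Fix a Laplacian submetry $\sigma:X\to Y$ and set $A:=C(\sigma)$. The goal of this section is to show that $A$ is generated by finitely many eigenfunctions. We first describe $\sigma$ near one good fiber, and then use unique continuation.

\begin{lem}\label{lem:tube}
Let $k:=\dim Y$.
\begin{enumerate}[(a)]
\item Let $\Phi:X\to\bbR^k$ have components in $A^{\fin}$. Let $L$ be a connected submanifold on which $\Phi$ is constant and at whose points $d\Phi$ has rank $k$. Then $L$ lies in a fiber of $\sigma$.
\item There are such a map $\Phi$, a fiber $F$ that is a compact submanifold, and an open neighborhood $T\cong F\times D$ of $F=F\times\{0\}$, where $D\subseteq\bbR^k$ is a ball about $0$, with the following properties: $\Phi|_T$ is the projection to $D$, and each $F\times\{z\}$ is a fiber of $\sigma$.
\end{enumerate}
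\end{lem}

\begin{proof}
For the moment define $k$ to be the maximum over $p\in X$ of $\dim\{df_p: f\in A^{\fin}\}$. In the situation of (a), the differential of any $f\in A^{\fin}$ is, at the points of $L$, a linear combination of the components of $d\Phi$. So $f$ is constant on $L$. Since $A^{\fin}$ is dense in $A$, this proves (a).

Choose $\Phi=(f_1,\dots,f_k)$ of rank $k$ at a point $p$ with $\Phi(p)=0$, and let $F$ be the fiber through $p$. By Equation \ref{eq:gamma} the function $\det\langle\nabla f_a,\nabla f_b\rangle$ is basic. Hence the open set $O$ on which $\Phi$ has rank $k$ contains $F$. By (a), $F$ is a union of components of the manifold $\Phi^{-1}(0)\cap O$. As $F$ is compact, there are finitely many of these, say $F_1,\dots,F_m$. The nearest point projection to $F$, together with $\Phi$, identifies a neighborhood $T$ of $F$ with $F\times D$.

For small $z$, the fiber through a point of $F\times\{z\}$ is Hausdorff close to $F$. So it is contained in $T$ and meets every $F_a\times D$. Since $\Phi$ is basic, this fiber lies in $F\times\{z\}$, and by (a) it is all of $F\times\{z\}$. Shrinking $D$ gives (b).

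Finally, $\sigma(T)$ is an open subset of $Y$ homeomorphic to $D$. So $k=\dim Y$ by Theorem \ref{thm:bgp}.
\end{proof}

\begin{lem}\label{lem:uc}
Let $\tau$ be a Laplacian submetry with $C(\tau)\subseteq A$. Suppose that the fibers of $\sigma$ and $\tau$ through $p$ coincide for all $p$ in a nonempty open set $V$. Then $\tau=\sigma$.
\end{lem}

\begin{proof}
Let $f\in A_j$ be orthogonal to $C(\tau)_j$. Since $\tau$ is Laplacian, $f$ is orthogonal to all of $C(\tau)$. Choose a nonzero $\chi\geq0$ in $C(\tau)$ supported in the open set $\tau^{-1}(\tau(V))$. On this set the fibers of $\sigma$ and $\tau$ coincide, so $\chi f\in C(\tau)$. Therefore $\int\chi f^2=0$, and the eigenfunction $f$ vanishes on an open set. By unique continuation \cite{Aro57}, $f=0$. Thus $C(\tau)_j=A_j$ for all $j$, and $C(\tau)=A$.
\end{proof}

The Laplacian algebra \emph{generated} by a set of functions is the smallest one that contains it.

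\begin{prop}\label{prop:fg}
For all large $N$, the Laplacian algebra $A$ is generated by $A_{\leq N}$.
\end{prop}

\begin{proof}
Take $F$, $T$ and $\Phi$ as in Lemma \ref{lem:tube}. Each point of the compact set $X\setminus T$ is separated from $F$ by an element of $A^{\fin}$. So for large $N$, the space $A_{\leq N}$ separates $F$ from every point of $X\setminus T$ and contains the components of $\Phi$.

Let $w:X\to\bbR^s$ be given by a basis of $A_{\leq N}$. For small $\delta>0$ the open set $V:=\{|w-w(F)|<\delta\}$ lies in $T$. By Lemma \ref{lem:metric}, the algebra generated by $A_{\leq N}$ is $C(\tau)$ for a Laplacian submetry $\tau$. The $\tau$-fiber through $p\in V$ lies in $V\subseteq T$ and in a level set of $\Phi$, so it is the $\sigma$-fiber through $p$. Now apply Lemma \ref{lem:uc}.
\end{proof}

\section{Deformations of Laplacian algebras}\label{sec:deform}

Fix a Laplacian algebra $A$, and fix $N$ such that $A_{\leq N}$ generates $A$. Set $d_j:=\dim A_j$. In this section we put $A$ into an algebraic family and prove that the family is trivial.

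\subsection{An algebraic parameter space.}
Let $\mathcal G\subseteq\End(E_{\leq N})$ be the set of orthogonal projections $P$ that preserve each $E_j$ and satisfy $\dim PE_j=d_j$ for $j\leq N$. This is a compact real algebraic set. For $P\in\mathcal G$, let $A(P)$ be the Laplacian algebra generated by the image of $P$, and put $r_j(P):=\dim A(P)_j$. The projection $P_0$ onto $A_{\leq N}$ satisfies $A(P_0)=A$. Define
\[
Z:=\{P\in\mathcal G : r_j(P)\leq d_j\text{ for all }j\geq0\}.
\]

\begin{lem}\label{lem:Z}
For each $j$ there is a family of polynomial maps $\End(E_{\leq N})\to E_j$ whose values at any $P\in\mathcal G$ span $A(P)_j$. The set $Z$ is algebraic, and there is an integer $J\geq N$ such that
\[
Z=\{P\in\mathcal G: r_j(P)\leq d_j\text{ for all }j\leq J\}.
\]
\end{lem}

\begin{proof}
Consider the smallest family of maps $\omega:\End(E_{\leq N})\to C^\infty(X)$ that contains the constant map $1$ and the maps $P\mapsto Pe$ for $e\in E_{\leq N}$, and is closed under products and under composition with the projections $\Pi_l$. Each $\omega$ is a polynomial in the entries of $P$ with coefficients in $C^\infty(X)$. The span of the functions $\omega(P)$ is a unital algebra that is invariant under all $\Pi_l$, so its closure is $A(P)$. Therefore the polynomial maps $\Pi_j\omega$ span $A(P)_j$.

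The condition $r_j(P)\leq d_j$ now amounts to the vanishing of a family of minors, which are polynomials in $P$. By the Hilbert basis theorem, finitely many of these conditions imply the rest.
\end{proof}

We use the following standard facts \cite[Chapters 2 and 8]{BCR98}. A real algebraic set has finitely many connected components, and they are semialgebraic. Two points of one component are joined by a continuous semialgebraic path. Such a path is analytic off a finite set, and is given by a convergent Puiseux series on either side of each exceptional point. After subdividing and reparametrizing, it is therefore a finite chain of arcs, each real analytic on a closed interval.

\subsection{Triviality of the family.}
Let $Z_0$ be the connected component of $Z$ that contains $P_0$.

\begin{prop}\label{prop:trivial}
For every $P\in Z_0$, the Laplacian algebra $A(P)$ is isomorphic to $A$. In particular $r_j(P)=d_j$ for all $j$.
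\end{prop}

\begin{proof}
By induction along a chain of arcs, it suffices to treat an analytic arc $P:[0,1]\to Z$ with $r_j(P(0))=d_j$ for all $j$, and to show that $A(P(1))$ is isomorphic to $A(P(0))$.

Fix $j$. Choose $d_j$ of the polynomial maps in Lemma \ref{lem:Z} whose values at $P(0)$ are independent. Their wedge product is a nonzero analytic function of $t$, so it vanishes only on a finite set $S_j\subseteq(0,1]$. Because $P(t)\in Z$, these maps give a basis of $A(P(t))_j$ for $t\notin S_j$. Near $t_0\in S_j$, divide the wedge product by the largest possible power of $t-t_0$. We obtain an analytic curve $t\mapsto B_j(t)$ in the Grassmannian of $d_j$-planes in $E_j$, defined on all of $[0,1]$, with
\[
B_j(t)=A(P(t))_j\qquad\text{for }t\notin S_j .
\]
Let $Q_j(t)$ be the orthogonal projection of $E_j$ onto $B_j(t)$, and let $B(t)$ be the closure of $\bigoplus_jB_j(t)$ in $C(X)$. Then $B(t)=A(P(t))$ whenever $t$ is outside the countable set $S:=\bigcup_jS_j$. In particular this holds at $t=0$.

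\begin{claim}\label{cl:algebra}
For every $t\in[0,1]$, $B(t)$ is a Laplacian algebra with $B(t)_j=B_j(t)$.
\end{claim}

\begin{proof}
Clearly $\Pi_jB(t)=B_j(t)$ and $1\in B(t)$, so we need only check products. For $f\in E_a$ and $g\in E_b$, the expression
\[
(1-Q_j(t))\,\Pi_j\big(Q_a(t)f\cdot Q_b(t)g\big)
\]
is continuous in $t$ and vanishes for $t\notin S$. So it vanishes for all $t$. Thus the smooth function $Q_a(t)f\cdot Q_b(t)g$ has its $j$th spectral component in $B_j(t)$ for every $j$, and hence belongs to $B(t)$. The claim follows by linearity and continuity.
\end{proof}

Next we transport $B_j(0)$ along the curve, using Kato's equation \cite[\S II.4.2]{Kat66}:
\[
\dot U_j=(\dot Q_jQ_j-Q_j\dot Q_j)\,U_j,\qquad U_j(0)=\mathrm{id}.
\]
The solution $U_j(t)$ is an orthogonal transformation of $E_j$ that maps $B_j(0)$ onto $B_j(t)$. Differentiating $Q_j^2=Q_j$ gives $Q_j\dot Q_jQ_j=0$. Therefore $\dot U_j(t)f$ is orthogonal to $B_j(t)$ for $f\in B_j(0)$. It lies in $E_j$, so it is orthogonal to the other $B_l(t)$ as well. Together the $U_j(t)$ define a linear bijection $U(t):B(0)^{\fin}\to B(t)^{\fin}$ with
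\begin{equation}\label{eq:orth}
\int_X(\dot U(t)f)\,g=0\qquad\text{for all }f\in B(0)^{\fin},\ g\in B(t).
\end{equation}

\begin{claim}\label{cl:mult}
$U(t)$ extends to an isomorphism of Laplacian algebras $B(0)\to B(t)$.
\end{claim}

\begin{proof}
Let $f_1,\dots,f_m\in B(0)^{\fin}$. Then
\[
\frac{d}{dt}\int_X\prod_{a=1}^mU(t)f_a=\sum_{a=1}^m\int_X(\dot U(t)f_a)\prod_{b\neq a}U(t)f_b .
\]
By Claim \ref{cl:algebra}, each product on the right lies in $B(t)$. So every term vanishes by Equation \ref{eq:orth}. Writing $U=U(t)$, we get
\begin{equation}\label{eq:moments}
\int_X Uf_1\cdots Uf_m=\int_Xf_1\cdots f_m .
\end{equation}
In particular $U$ preserves the $L^{2m}$-norm for every $m$, and hence the supremum norm. So $U$ extends to an isometric linear bijection $B(0)\to B(t)$, and Equation \ref{eq:moments} holds on all of $B(0)$.

For $f,g,h\in B(0)$, the cases $m=3$ and $m=2$ give
\[
\int_X\big(Uf\cdot Ug-U(fg)\big)\,Uh=\int_Xfgh-\int_Xfgh=0 .
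\]
The function in parentheses lies in $B(t)$, so it equals $Uh$ for some $h$. It is therefore zero, and $U$ is multiplicative. By construction $U$ maps $B_j(0)$ onto $B_j(t)$.
\end{proof}

It remains to see that $B(1)=A(P(1))$. For $j\leq N$ we have $P(t)E_j\subseteq A(P(t))_j$, and comparing dimensions gives $B_j(t)=P(t)E_j$ for $t\notin S_j$. By continuity this holds for all $t$. So $U(1)$ maps the image of $P(0)$ onto the image of $P(1)$. The former generates $B(0)$, and $U(1)$ is an isomorphism. Hence the latter generates $B(1)$, as required.
\end{proof}

\section{Proof for convergent sequences}\label{sec:seq}

We now prove Theorem \ref{thm:B}. Let $\sigma_i\to\sigma$ be as in its statement. By Lemma \ref{lem:limit}, $A:=C(\sigma)$ is Laplacian. Using Proposition \ref{prop:fg}, fix any $N$ such that $A_{\leq N}$ generates $A$, and let $d_j$, $J$, $P_0$ and $Z_0$ be as in Section \ref{sec:deform}.

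\subsection*{Step 1 (construction of $\rho_i$)}
Let $P_i$ be the orthogonal projection of $E_{\leq N}$ onto $C(\sigma_i)_{\leq N}$. By Lemma \ref{lem:limit} we have $P_i\to P_0$, and for large $i$ we have $\dim C(\sigma_i)_j=d_j$ for all $j\leq J$. Since $A(P_i)\subseteq C(\sigma_i)$, it follows that $r_j(P_i)\leq d_j$ for $j\leq J$. So $P_i\in Z$ by Lemma \ref{lem:Z}. As $Z$ has finitely many components, $P_i\in Z_0$ for large $i$.

By Proposition \ref{prop:trivial} and Lemma \ref{lem:metric}, $A(P_i)=C(\tau_i)$ for a Laplacian submetry $\tau_i$ whose base is isometric to $Y$. We identify this base with $Y$. The inclusion $C(\tau_i)\subseteq C(\sigma_i)$ means that $\tau_i=\rho_i\circ\sigma_i$ for a map $\rho_i:Y_i\to Y$. Both $\sigma_i$ and $\tau_i$ send balls onto balls of the same radius, and hence so does $\rho_i$.

\subsection*{Step 2 (the fibers of $\rho_i$ are small)}
Fix $j$. For large $i$, the spaces $C(\tau_i)_j\subseteq C(\sigma_i)_j$ both have dimension $d_j$, so they are equal. Therefore $C(\tau_i)_j\to A_j$. By Lemma \ref{lem:limit}, every convergent subsequence of the $\tau_i$ has limit $\sigma$, and so $\tau_i\to\sigma$. The diameter of any fiber of $\rho_i$ is at most $\sup|d_{\sigma_i}-d_{\tau_i}|$, which tends to zero.

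\subsection*{Step 3 (equal dimensions)}
Consider only those $i$ with $\dim Y_i=\dim Y=k$. We must show that $\sigma_i=\tau_i$ for large $i$.

Take $\Phi$ and $T\cong F\times D$ for $\sigma$ as in Lemma \ref{lem:tube}. Let $D'\subseteq D$ be a closed ball about $0$, of radius $r$. The components of $\Phi$ lie in a finite sum of eigenspaces, and $C(\tau_i)_j\to A_j$. So there are maps $\Phi_i:X\to\bbR^k$ with components in $C(\tau_i)^{\fin}$ that converge to $\Phi$ in $C^1$. They are basic for both $\tau_i$ and $\sigma_i$.

For large $i$, the maps $\Phi_i(x,\cdot):D'\to\bbR^k$ are $C^1$-close to the inclusion, uniformly in $x\in F$. Thus $\Phi_i$ has rank $k$ on $F\times D'$, and for $|z|<r/2$ the set
\[
L_z:=\Phi_i^{-1}(z)\cap(F\times D')
\]
is the graph of a smooth map from $F$ to the interior of $D'$. It has exactly one component over each component $F_a$ of $F$. Since $\dim Y_i=k$, Lemma \ref{lem:tube}(a) applies to $\sigma_i$ and $\Phi_i$. So each component of $L_z$ lies in a fiber of $\sigma_i$.

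Let $V:=F\times\{|\zeta|<r/4\}$. The fibers of $\sigma_i$ and $\tau_i$ converge uniformly to those of $\sigma$. Hence for large $i$ and every $p\in V$, the following hold: $z:=\Phi_i(p)$ satisfies $|z|<r/2$, the $\tau_i$-fiber through $p$ lies in $F\times D'$, and the $\sigma_i$-fiber through $p$ meets every $F_a\times D'$. We obtain inclusions
\[
\sigma_i^{-1}(\sigma_i(p))\ \subseteq\ \tau_i^{-1}(\tau_i(p))\ \subseteq\ L_z .
\]
The set on the left meets every component of $L_z$, so it contains $L_z$. Therefore the fibers of $\sigma_i$ and $\tau_i$ through $p$ coincide. By Lemma \ref{lem:uc} we have $\sigma_i=\tau_i$, which means that $\rho_i$ is an isometry. This completes the proof of Theorem \ref{thm:B}. \qed

\begin{rmk}
Theorem \ref{thm:B} gives information even without a volume bound. For instance, the diameters of the bases of Laplacian submetries of $X$ contain no strictly increasing sequence. Otherwise a subsequence would converge to a base $Y$ of larger diameter than all its terms, whereas $\rho_i$ is onto and 1-Lipschitz.
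\end{rmk}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose there are submetries $\sigma_i:X\to Y_i$ as in the statement with pairwise non-isometric bases. They are Laplacian by Proposition \ref{prop:basic}. By Lemma \ref{lem:limit} we may assume that they converge to some $\sigma:X\to Y$. Theorem \ref{thm:bgp} gives $\dim Y=k$. By Theorem \ref{thm:B}, $Y_i$ is isometric to $Y$ for all large $i$, a contradiction. Countability follows by letting $k$ range over $0,\dots,\dim X$ and $v$ over $1,\frac12,\frac13,\dots$.
\end{proof}

Corollary \ref{cor:homog} now follows from \cite[Theorem B]{LMR25}. For Corollary \ref{cor:bundles}, note that $\vol(M)\geq\vol(X)/\nu$. The bundles named there are associated to the frame bundle, and their connection metrics have totally geodesic fibers \cite{Vil70} of a fixed volume.

\begin{proof}[Proof of Theorem \ref{thm:C}]
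Let $\mathcal S$ be the space of Laplacian submetries with base isometric to $Y$. It is compact by Lemma \ref{lem:limit}. Given $\sigma\in\mathcal S$, choose $N$ such that $C(\sigma)_{\leq N}$ generates $C(\sigma)$, and form $Z_0$. For $P\in Z_0$, let $\tau_P$ be the submetry with $C(\tau_P)=A(P)$. It belongs to $\mathcal S$ by Proposition \ref{prop:trivial}.

The map $P\mapsto\tau_P$ is injective, because $A(P)_{\leq N}$ is the image of $P$. It is also continuous. Indeed, if $P_i\to P$ and $\tau_{P_i}\to\tau$, then Lemma \ref{lem:limit} shows that $C(\tau)$ contains the image of $P$ and that $\dim C(\tau)_j=d_j$ for all $j$. Hence $C(\tau)=A(P)$.

Next, the image of this map is open in $\mathcal S$. For suppose that $\sigma_i\in\mathcal S$ and $\sigma_i\to\tau_P$. The algebra $A(P)$ gives rise to the same sets $Z$ and $Z_0$ as $C(\sigma)$ does. So Steps 1 and 3 of Section \ref{sec:seq} show that $\sigma_i=\tau_{P_i}$ with $P_i\in Z_0$, for all large $i$.

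Thus the connected component of $\sigma$ in $\mathcal S$ is open and homeomorphic to $Z_0$. By compactness there are finitely many components, and one value of $N$ serves for all of them. Sending $\tau$ to the projection onto $C(\tau)_{\leq N}$ then identifies $\mathcal S$ with a compact semialgebraic subset of $\End(E_{\leq N})$.

This identification is equivariant for $\Isom(X)$, which acts on $\End(E_{\leq N})$ through a compact linear group. A finite set of generators for the invariant polynomials separates the orbits, so it maps $\mathcal S/\Isom(X)$ homeomorphically onto a compact semialgebraic set. Compact semialgebraic sets can be triangulated \cite[Theorem 9.2.1]{BCR98}.
\end{proof}

We end by showing that Theorem \ref{thm:C} needs its hypothesis. The example rests on the familiar non-uniqueness of solutions of a Hamilton--Jacobi equation at its critical level.

\begin{ex}\label{ex:cantor}
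Let $Y=\bbR/2\pi\bbZ$. Choose nonconstant smooth functions $u_1,u_2,\dots$ on $Y$ with disjoint supports, tending to zero so fast that every sum $\sum_m\pm u_m$ is smooth and $u:=\sum_m u_m$ satisfies $|u'|<1$. Give $X=Y\times Y$ the metric
\[
dy^2+(1-u'(y)^2)^{-1}d\theta^2 .
\]
For every choice of signs, $\theta+\sum_m\pm u_m(y)$ is a smooth Riemannian submersion $X\to Y$, and different choices give different fibers.

The submetries $X\to Y$ homotopic to $\pm\theta$ form an open and closed subset of the space of all submetries $X\to Y$. We claim that this subset is totally disconnected. Let $\sigma$ be homotopic to $\theta$. It is a $C^{1,1}$ Riemannian submersion \cite{BG00}, so its gradient lines are geodesics. Hence $\eta:=\partial_\theta\sigma$ is constant along them. Moreover $\eta$ has mean $1$ on each circle $\{y=\text{const}\}$, and
\[
(\partial_y\sigma)^2=1-(1-u'^2)\,\eta^2 .
\]
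On a circle where $u'=0$ we get $|\eta|\leq1$, and so $\eta=1$ there. A gradient line with $|\eta|<1$ would have $|\dot y|\geq\sqrt{1-\eta^2}$ and would reach such a circle, which is impossible. By continuity $\eta\geq1$ everywhere, and therefore $\eta=1$.

So $\sigma=\theta+w(y)$, where $w'=\pm u'$ on each component of $\{u'\neq0\}$ and $w'=0$ elsewhere. Each of these signs is a locally constant function of the fibers of $\sigma$, and together they determine the fibers. This proves the claim.

It follows that the space of manifold submetries $X\to Y$ has uncountably many connected components. Since $\Isom(X)$ is a compact Lie group, the same is true modulo isometries of $X$.
\end{ex}

\end{document}
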